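\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\str}{str}

\title{The optical index is not linearly bounded\\ by the forwarding index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An all-to-all routing of a graph assigns a directed path to every ordered pair of vertices. The arc-forwarding index $\vec\pi$ is the least possible maximum number of these paths on one arc. The optical index $\vec w$ is the least number of colours needed if paths sharing an arc must be coloured differently. In 1997 Beauquier, Bermond, Gargano, Hell, P\'erennes and Vaccaro asked whether $\vec w=\vec\pi$ for every graph. This holds for many families, but Kosowski found graphs for which the two parameters differ. We show that they need not even have the same order of magnitude: for every large $n$ there is an $n$-vertex graph of maximum degree three with $\vec w/\vec\pi\ge(\log n)^{1/3-o(1)}$. For the undirected versions of the parameters we obtain a ratio of $(\log n)^{1/2-o(1)}$.
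\end{abstract}

\section{Introduction}

A \emph{routing} of a connected graph $G$ is a collection of paths, one directed from $u$ to $v$ for every ordered pair $(u,v)$ of distinct vertices. We regard each edge as a pair of opposite \emph{arcs}. The \emph{arc-forwarding index} $\vec\pi(G)$ is the least $p$ for which some routing uses every arc at most $p$ times. The \emph{directed optical index} $\vec w(G)$ is the least $p$ for which some routing can be partitioned into $p$ families of arc-disjoint paths. Forwarding indices go back to Chung, Coffman, Reiman and Simon \cite{CCRS} and to Heydemann, Meyer and Sotteau \cite{HMS}. The optical index is the number of wavelengths that an optical network needs in order to connect all pairs of its nodes at once.

Paths through a common arc must lie in different families, so $\vec w(G)\ge\vec\pi(G)$. In 1997, Beauquier, Bermond, Gargano, Hell, P\'erennes and Vaccaro \cite{BBGHPV} asked whether equality always holds. It was proved for trees by Gargano, Hell and P\'erennes \cite{GHP}. It also holds for cycles and hypercubes \cite{BGPRV}, for trees of rings \cite{BPT}, and for various Cartesian products, compound graphs and circulants \cite{ART,B} (see \cite{GMZ,LFZW} for further references). However, in 2009 Kosowski \cite{K} constructed planar graphs with $\vec w(G)\neq\vec\pi(G)$.

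This leaves the approximate form of the question: is $\vec w(G)\le C\,\vec\pi(G)$ for some absolute constant $C$? To our knowledge, no family of graphs with unbounded ratio was known. Our main result gives a negative answer, even for graphs of maximum degree three.

\begin{thm}\label{directed}
There is $c>0$ such that for every sufficiently large $n$ some connected $n$-vertex graph $G$ of maximum degree three satisfies
$$\vec w(G)\ge c\,\frac{(\log n)^{1/3}}{\log\log n}\,\vec\pi(G).$$
\end{thm}

\noindent
The degree bound cannot be lowered, as equality holds for paths and cycles.

Replacing arcs by edges in the definitions gives the \emph{edge-forwarding index} $\pi(G)$ and the \emph{undirected optical index} $w(G)$. (Some authors use unordered pairs here, which changes each parameter by a factor of at most two.) These can differ already for trees, although for trees their ratio is at most $3/2$; see \cite{LFZW}. In this model we obtain a larger gap.

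\begin{thm}\label{undirected}
There is $c>0$ such that for every sufficiently large $n$ some connected $n$-vertex graph $G$ of maximum degree three satisfies
$$w(G)\ge c\,\frac{(\log n)^{1/2}}{\log\log n}\,\pi(G).$$
\end{thm}

Large gaps are well known when only a specially chosen set of pairs has to be connected. We use ideas from two such constructions. One is the planar arrangement of pairwise crossing paths from \cite{ABCRSS,GVY}. The other is the method of Andrews and Zhang \cite{AZ} and of Andrews, Chuzhoy, Guruswami, Khanna, Talwar and Zhang \cite{ACGKTZ}, in which prescribed paths meet according to a random graph or hypergraph with few short cycles and no large independent set. Both rely on the fact that a path ending at the wrong vertex is worthless. In our setting there is no wrong vertex, since every path connects some required pair.

To overcome this, we place the vertices in a high-dimensional torus and weigh each path by the distance between its ends. A routing of small load sends its paths along nearly straight lines. We make these lines meet so often that, in a disjoint family, most paths have to change line frequently. The directions of the lines are random, so such a path behaves like a random walk and ends close to where it started. Hence one wavelength can serve only a few distant pairs, whereas a typical pair is distant.\vspace{1.5mm}

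{\bf Notation:} We write $[N]=\{1,\dots,N\}$. Logarithms are natural, and paths do not repeat vertices. In a multigraph, two parallel edges form a cycle of length two.

\section{Tools}

We begin with two tail bounds and the two elementary objects from which our graphs are built.

\subsection{Large deviations}

The following inequalities are due to Chernoff and Hoeffding (see Appendix A of \cite{AS}).

\begin{lem}\label{tails}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is binomial with mean $\mu$, then $\mathbb P[X<\mu/2]\le e^{-\mu/8}$.
\item If $X$ is a sum of at most $M$ independent random variables, each with mean zero and values in $[-1,1]$, then $\mathbb P[X>a]\le e^{-a^2/(2M)}$ for all $a>0$.
\end{enumerate}
\end{lem}

\subsection{Junctions}

The next lemma is a version of the planar example in \cite{ABCRSS,GVY}.

\begin{lem}\label{junction}
For every $q\ge1$ there is a graph $J_q$ with $q(q+1)$ vertices and maximum degree at most three which is the union of $q$ paths, called \emph{lanes}, with the following properties.
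\begin{enumerate}[(i)]
\item Lane $i$ runs from an \emph{entrance} $a_i$ to an \emph{exit} $b_i$, and these $2q$ vertices are distinct and have degree one. Every edge lies on at most two lanes.
\item For $i\ne j$, every path from $a_i$ to $b_i$ shares an edge with every path from $a_j$ to $b_j$. If $q=2$, then they traverse this edge in the same direction.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $q$ directed chords in a disc so that every two cross in the interior and no three are concurrent. View their ends and crossings as the vertices of a plane graph. At each crossing the two incoming edges are consecutive in the cyclic order. We may therefore split the crossing into two adjacent vertices, one taking the incoming edges and the other the outgoing edges, without losing planarity. The chords become the lanes, and (i) holds.

The ends of any two lanes alternate around the boundary of the disc, so two paths as in (ii) have a common vertex. It is an inner vertex of both and has degree three, so they have a common edge. Finally, $J_2$ is a tree whose central edge separates the entrances from the exits.
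\end{proof}

\subsection{Distances in a torus}

Let $\Gamma=\mathbb Z_{2L+1}^D$. We represent each $x\in\Gamma$ by a vector in $\{-L,\dots,L\}^D$ and set $\|x\|=\sum_j|x_j|$. This is the least $\ell_1$-norm of an integer vector congruent to $x$, so it satisfies the triangle inequality. Moreover,
\begin{equation}\label{average}
\frac1{|\Gamma|}\sum_{x\in\Gamma}\|x\|=D\,\frac{L(L+1)}{2L+1}\ge\frac{DL}2.
\end{equation}

We split each $x\in\Gamma$ into $L$ steps. For $\ell\in[L]$, let $x^{(\ell)}\in\{-1,0,1\}^D$ have $j$th coordinate $\operatorname{sgn}(x_j)$ if $|x_j|\ge\ell$, and $0$ otherwise. Then $x=x^{(1)}+\dots+x^{(L)}$. If $x$ is uniformly random and $\ell$ is fixed, then the coordinates of $x^{(\ell)}$ are independent and have mean zero.

\section{Track systems}

Both theorems come from one construction, whose parameters we now fix. Let $g$ be a sufficiently large integer; the ratio we obtain will be $g/160$. Put
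$$(r,s)=\begin{cases}(2,\lceil6g\log g\rceil)&\text{in the \emph{directed case},}\\ (g,1)&\text{in the \emph{undirected case},}\end{cases}$$
and in both cases let
$$L=\lceil20g^2\log g\rceil,\quad T=(L+1)s,\quad D=4T,\quad k=|\Gamma|=(2L+1)^D,\quad N=2rk^2.$$
Since $g$ is large, we have
\begin{equation}\label{sizes}
2rT\le g^4\qquad\text{and}\qquad g^{2D}\le k\le g^{3D}.
\end{equation}
The following structure records which lines of our graph will meet.

\begin{dfn}
A \emph{track system} is a sequence $\mathcal M_1,\dots,\mathcal M_T$ of partitions of $[N]$ into sets of size at most $r$.
\begin{enumerate}
\item A \emph{node} in \emph{layer} $t$ is a pair $(t,e)$ with $e\in\mathcal M_t$. It \emph{contains} the elements of $e$.
\item For $i\in[N]$ and $t\in[T-1]$, the \emph{link} $(i,t)$ is an edge joining the nodes which contain $i$ in layers $t$ and $t+1$. The nodes and links form a multigraph $S$, the \emph{skeleton}. The links $(i,1),\dots,(i,T-1)$ form a path, called \emph{track} $i$.
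\item For $0\le\ell\le L$, \emph{block} $\ell$ consists of the layers $\ell s+1,\dots,(\ell+1)s$. The links $(i,\ell s)$ with $\ell\in[L]$, which join consecutive blocks, are \emph{long}.
\item A subset of $[N]$ is \emph{free} in a block if no node of that block contains two of its elements.
\end{enumerate}
\end{dfn}

\subsection{Systems with large girth and small free sets}

We find a suitable system by the deletion argument of Erd\H os \cite{E}.

\begin{lem}\label{system}
There is a track system whose skeleton has no cycle of length at most $2T$, and in which every set that is free in some block has size at most $2N/g$.
\end{lem}

\begin{proof}
Choose the $\mathcal M_t$ independently, each by cutting a uniformly random ordering of $[N]$ into consecutive sets of size $r$.

We first show that, with probability at least $3/4$, all free sets have size at most $N/g$. In the undirected case this always holds, as a layer has $N/g$ nodes. In the directed case each $\mathcal M_t$ is a random perfect matching. Fix a set $A$ of size $a=\lceil N/g\rceil$ and reveal the partners of its elements one at a time. If the first $j$ partners lie outside $A$, then the next lies in $A$ with probability at least $(a-1-j)/N$. So the probability that $A$ contains no pair of $\mathcal M_t$ is at most $e^{-a(a-1)/(2N)}\le e^{-a/(3g)}$. Hence the probability that some set of size $a$ is free in some block is at most
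$$(L+1)\binom Na e^{-as/(3g)}\le(L+1)(eg)^ag^{-2a}\le\frac14.$$

A \emph{circuit} consists of distinct elements $i_1,\dots,i_h\in[N]$ and distinct nodes $(t_1,e_1),\dots,(t_h,e_h)$, where $2\le h\le2T$, such that $i_j,i_{j+1}\in e_j$ for all $j$ (with $i_{h+1}=i_1$). A circuit is determined by the $i_j$ and $t_j$, for which there are at most $(NT)^h$ choices. Fix such a choice. As the nodes must be distinct, we may assume that the pairs $\{i_j,i_{j+1}\}$ assigned to the same layer are disjoint. Reveal the places of these pairs in the random orderings, one pair at a time. Each pair falls into a single part with conditional probability at most $(r-1)/(N-4T)\le2r/N$. By \eqref{sizes}, the expected number of circuits is therefore at most
$$\sum_{h=2}^{2T}(2rT)^h\le2g^{8T}\le2k.$$
So with probability at least $3/4$ there are at most $8k$ circuits.

Fix an outcome with both properties. From each circuit choose one node and split it into singletons. This destroys all circuits and creates none. The chosen nodes contain at most $8kr\le N/g$ elements in total. Deleting these elements from a set which is now free in a block leaves a set which was free there before. Thus free sets now have size at most $2N/g$.

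Suppose finally that the new skeleton has a cycle of length at most $2T$. It cannot lie on one track, so it splits into at least two maximal segments, each on a single track. List the tracks of these segments in cyclic order, alternating with the nodes at which the track changes. These nodes are distinct, so we get a closed walk with no repeated edge in the incidence graph of tracks and nodes. This walk contains a cycle, which gives a circuit, a contradiction.
\end{proof}

Fix such a system from now on. Its girth has the following consequence.

\begin{obs}\label{follow}
A walk in $S$ with at most $T$ links, which never uses a link twice in succession, is a path. If this path contains two links of the same track, then it follows that track from the one to the other.
\end{obs}

\noindent
For the second statement, take the subpath which begins and ends with the two links. Its ends are also joined by a part of the track. If these two paths were different, their union would contain a cycle of length less than $2T$.

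\subsection{Assigning directions to the tracks}

Suppose that each track $i$ is given a \emph{direction} $v_i\in\Gamma$. We set $\delta(i,\ell s)=v_i^{(\ell)}$ for long links, and $\delta(i,t)=0$ for all other links. A walk in $S$ gains $\delta(i,t)$ when it traverses $(i,t)$ from layer $t$ to layer $t+1$, and gains $-\delta(i,t)$ when it traverses this link backwards. The \emph{displacement} $\disp(Q)\in\Gamma$ of a walk $Q$ is its total gain.

Call a path in $S$ \emph{short} if it has at most $T$ links, of which at most $L$ are long. A \emph{straight crossing} is a subpath of a track, taken in either direction, which begins and ends with two consecutive long links of that track. Thus it passes through exactly one block. Let $\str(Q)$ be the number of straight crossings contained in a path $Q$. The next lemma says that a short path can travel far only by making many straight crossings.

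\begin{lem}\label{directions}
The directions can be chosen so that
\begin{enumerate}[(i)]
\item every element of $\Gamma$ is the direction of at least $N/(2k)$ tracks;
\item every short path $Q$ satisfies $\|\disp(Q)\|\le DL/g+D\cdot\str(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $v_i$ independently and uniformly from $\Gamma$. By Lemma \ref{tails}(i), property (i) fails with probability at most $ke^{-N/(8k)}\le ke^{-k/2}<1/2$.

Fix a short path $Q$, together with a direction of traversal. Call a long link of $Q$ \emph{fresh} if no earlier long link of $Q$ lies on the same track. By Observation \ref{follow}, every other long link of $Q$ is the last link of a straight crossing in $Q$. Let $Y\in\mathbb Z^D$ be the sum of the gains on the fresh links. Then
$$\|\disp(Q)\|\le\|Y\|_1+D\cdot\str(Q).$$
There are at most $L$ fresh links, and they lie on different tracks. So for each $u\in\{-1,1\}^D$, the inner product $\langle u,Y\rangle$ is a sum of at most $DL$ independent variables with mean zero and values in $[-1,1]$. Since $\|Y\|_1=\max_u\langle u,Y\rangle$, Lemma \ref{tails}(ii) gives
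$$\mathbb P\big[\|Y\|_1>DL/g\big]\le2^De^{-DL/(2g^2)}\le2^Dg^{-10D}.$$
The skeleton has at most $NT$ nodes and maximum degree at most $2r$, so there are at most $NT^2(2r)^T$ directed short paths with at least one link. Since $N\le2g^{6D+1}$, $r\le g$ and $T=D/4$, this number is at most $g^{7D}$. Hence (ii) fails with probability at most $2^Dg^{-3D}<1/2$.
\end{proof}

We fix such directions for the rest of the proof.

\section{A graph with small forwarding index}\label{sec:graph}

Given $n\ge g^{25D}$, we now construct an $n$-vertex graph $G$. Each of its vertices will have a \emph{position} in $\Gamma$.

\subsection{Lines}

We first build a graph $H$. It is the lift of $S$ with voltages $\delta$ (see \cite{GT}), with each vertex expanded into a junction. Explicitly, for each node $(t,e)$ and each $x\in\Gamma$, take a copy of $J_{|e|}$ with lanes indexed by the elements of $e$. We call it a \emph{junction} in layer $t$, and give all its vertices position $x$. For each link $(i,t)$ and each $x\in\Gamma$, add an edge from the exit of lane $i$ in layer $t$ at position $x$ to the entrance of lane $i$ in layer $t+1$ at position $x+\delta(i,t)$. We call this edge a \emph{connector over} $(i,t)$. Note that a junction is incident with exactly one connector over each link at its node.

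Start at the entrance of lane $i$ in layer $1$ at position $x$, and follow the lanes and connectors with index $i$. This gives a path ending in layer $T$ at position $x+v_i$, which we call a \emph{line} from $x$ to $x+v_i$. The graph $H$ is the union of its $kN$ lines, and each edge lies on at most two of them. By Lemma \ref{directions}(i), for all $x,y\in\Gamma$ (possibly equal) there are at least $N/(2k)$ lines from $x$ to $y$.

The ends of the lines are called \emph{ports}. There are $2N$ ports at each position. Each has degree one in $H$ and lies on just one line. Finally, $|V(H)|\le kTN(r+1)\le kN^2$.

\subsection{Rows and columns}

Let $m=\lfloor(n-|V(H)|-2kN^2)/(kN)\rfloor$. By \eqref{sizes} we have $n\ge40r^3k^8=5k^2N^3$, and so $m\ge4kN^2$. For each $x\in\Gamma$ we add the following, giving all new vertices position $x$:
\begin{itemize}
\item $N$ disjoint paths with $m$ vertices each, called \emph{rows};
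\item $2N$ disjoint paths with $N$ vertices each, called \emph{columns}, where the first vertex of the $j$th column is joined to the $j$th port at $x$;
\item for all $i\in[N]$ and $j\in[2N]$, an edge from the $j$th vertex of row $i$ to the $i$th vertex of column $j$.
\end{itemize}
Fewer than $kN$ further vertices are needed to reach $n$. We add them as a path attached to the last vertex of one row, with the position of that row. The resulting graph $G$ is connected and has maximum degree three. At most $4kN^2\le m$ of its vertices lie outside the rows, and in particular $n\le2kNm$.

\begin{lem}\label{load}
We have $\vec\pi(G)\le\pi(G)\le8kNm^2$.
\end{lem}

\begin{proof}
The first inequality holds for every graph. For the second, fix $x,y\in\Gamma$. There are $N^2$ ordered pairs $(R,R')$ in which $R$ is a row at $x$ and $R'$ is a row at $y$. Assign them to lines from $x$ to $y$ so that each line receives at most $2kN$ pairs.

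To go from a vertex of $R$ to a different vertex of $R'$, walk along $R$ and then along a column to the first port of the assigned line. Follow the line, and continue along the column of its last port and then along $R'$. If necessary, shorten this walk to a path.

An edge incident with a row is used only by pairs involving that row, so by at most $2kN$ pairs of rows. Any other edge is used only by the pairs assigned to at most two lines, so by at most $4kN$ pairs of rows. Each pair of rows accounts for at most $m^2$ paths. Thus no edge has been used more than $4kNm^2$ times.

At most $2mn\le4kNm^2$ ordered pairs of vertices involve a vertex outside the rows, and we route these arbitrarily.
\end{proof}

\section{Disjoint paths cover little distance}

If a path $P$ in $G$ starts at position $x$ and ends at position $y$, we define its \emph{span} to be $\sigma(P)=\|y-x\|$. The following lemma bounds what a single wavelength can achieve, however its paths are chosen.

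\begin{lem}\label{span}
Let $\mathcal P$ be a family of directed paths in $G$ whose ends lie in rows. Suppose that these paths are arc-disjoint in the directed case, and edge-disjoint in the undirected case. Then
$$\sum_{P\in\mathcal P}\sigma(P)\le\frac{10\,kNDL}{g}.$$
\end{lem}

\begin{proof}
In both cases no arc is used twice. We proceed in three steps.\vspace{1.5mm}

\noindent\textbf{Step 1.} Projecting to the skeleton.\vspace{1mm}

A \emph{visit} is a maximal subpath of a member of $\mathcal P$ which is contained in $H$ and has at least one edge. Ports are the only vertices of $H$ incident with edges outside $H$. So every visit begins at a port, with the unique arc of $H$ leaving that port. Hence there are at most $2kN$ visits.

Replacing the successive connectors of a visit by their links gives a walk in $S$, possibly empty. Two successive connectors are different edges incident with the same junction, so they lie over different links. Thus the walk never uses a link twice in succession. Positions change only along connectors, so the change of position along a path $P\in\mathcal P$ is the sum of the displacements of the walks obtained from its visits.\vspace{1.5mm}

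\noindent\textbf{Step 2.} Cutting the walks into short paths.\vspace{1mm}

Cut each of these walks into consecutive \emph{pieces}, ending a piece as soon as it has $T$ links or $L$ long links, or the walk ends. By Observation \ref{follow}, every piece is a short path.

The graph $H$ has fewer than $kNT$ connectors, of which $kNL$ lie over long links, and each connector is used at most twice. So at most $2kN$ pieces have $T$ links, and at most $2kN$ have $L$ long links. Every other piece is the last one of its walk. Therefore there are at most $6kN$ pieces, counted with multiplicity. By the triangle inequality and Lemma \ref{directions}(ii),
\begin{equation}\label{pieces}
\sum_{P\in\mathcal P}\sigma(P)\le6kN\cdot\frac{DL}g+D\sum_{Q}\str(Q),
\end{equation}
where the last sum is over all pieces.\vspace{1.5mm}

\noindent\textbf{Step 3.} Counting straight crossings.\vspace{1mm}

Consider a straight crossing on track $i$ which is counted in \eqref{pieces}. It comes from a subpath of a member of $\mathcal P$ that passes through some block $\ell\in[L-1]$. Inside this block the subpath stays at one position $x$. It passes through the $s$ junctions of the block at $x$ which have a lane $i$, and it enters and leaves each of them at the two ends of that lane. It goes either from entrance to exit in all of them, or from exit to entrance in all of them. Define the \emph{type} of the crossing to consist of $\ell$, $x$ and this orientation. There are at most $2kL$ types.

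Take two different crossings of the same type, on tracks $i$ and $j$. Then $i\ne j$, since otherwise they would begin with the same arc of $G$. Suppose that some node of block $\ell$ contains both $i$ and $j$. Applying Lemma \ref{junction}(ii) to the corresponding junction at $x$, we see that the two crossings share an edge of this junction, and in the directed case even an arc. If they come from different members of $\mathcal P$, this contradicts our hypothesis. If they come from the same member, then that path uses an edge twice, which is also impossible.

So the crossings of any one type lie on distinct tracks, and these tracks form a free set in block $\ell$. By Lemma \ref{system} there are at most $2N/g$ of them. Hence $\sum_Q\str(Q)\le4kNL/g$, and the lemma follows from \eqref{pieces}.
\end{proof}

\section{Proof of Theorem \ref{directed}}

It remains to compare the total span of a routing with the bound in Lemma \ref{span}.

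\begin{proof}[Proof of Theorem \ref{directed}]
Let $n$ be large, put
$$g=\left\lfloor\frac{(\log n)^{1/3}}{24\log\log n}\right\rfloor,$$
and take the parameters of the directed case. Then $D\le500g^3\log^2g$, and so
$$25D\log g\le(24g\log g)^3\le\log n.$$
Thus $n\ge g^{25D}$, and Section \ref{sec:graph} provides a connected $n$-vertex graph $G$ of maximum degree three.

Consider any routing of $G$, and keep only the paths with both ends in rows. There are exactly $Nm$ row vertices at each position. By \eqref{average}, the total span of these paths is
\begin{equation}\label{total}
(Nm)^2\sum_{x,y\in\Gamma}\|y-x\|\ge\frac{(kNm)^2DL}{2}.
\end{equation}
By Lemma \ref{span}, an arc-disjoint family contributes at most $10kNDL/g$ to this total. Together with Lemma \ref{load}, this gives
$$\vec w(G)\ge\frac{g\,kNm^2}{20}\ge\frac g{160}\,\vec\pi(G),$$
as required.
\end{proof}

\section{Proof of Theorem \ref{undirected}}

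In the undirected case a block has only one layer, which allows a torus of smaller dimension.

\begin{proof}[Proof of Theorem \ref{undirected}]
Let $n$ be large, put
$$g=\left\lfloor\frac{(\log n)^{1/2}}{45\log\log n}\right\rfloor,$$
and take the parameters of the undirected case. Now $D\le81g^2\log g$, so $25D\log g\le(45g\log g)^2\le\log n$. Let $G$ be the $n$-vertex graph from Section \ref{sec:graph}. The estimate \eqref{total} again holds for every routing, and by Lemma \ref{span} an edge-disjoint family contributes at most $10kNDL/g$ to it. By Lemma \ref{load},
$$w(G)\ge\frac{g\,kNm^2}{20}\ge\frac g{160}\,\pi(G),$$
which proves the theorem.
\end{proof}

\section{Concluding remarks}

We have shown that, in both the directed and the undirected model, no constant multiple of the forwarding index bounds the optical index. The lower bounds come from a weighting of the pairs, so they also hold for fractional colourings of the paths.

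We have not determined the largest possible ratios, and we do not claim that the exponents $1/3$ and $1/2$ are optimal. In particular, we do not know whether $w(G)/\pi(G)$ can grow like a power of $n$, as it can when the pairs to be connected are specially chosen \cite{ABCRSS}.

Many of the graphs known to satisfy $\vec w(G)=\vec\pi(G)$ are highly symmetric, while in our graphs the rows and the junctions play very different roles. It would be interesting to decide whether the ratio is bounded for vertex-transitive graphs.

\end{document}
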